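\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{defin*}{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{reminder}[theorem]{Reminder}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Arr}{\operatorname{Arr}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Span}{\operatorname{Span}}
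\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathbb{C}\mathrm{at}}
\newcommand{\Dbl}{\mathrm{Dbl}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\vCat}{v\mathcal{C}at}
\newcommand{\vEnr}{v\mathcal{E}nr}
\newcommand{\MMod}{\mathrm{Mod}^{\star}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator*{\colim}{colim}

\title{Marked Modules over an Arbitrary Base of Enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

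\begin{document}

\begin{abstract}
Reutter and Zetto identified $\infty$-categories enriched in a presentably monoidal $\infty$-category with presentable modules marked by atomic generators. We remove all hypotheses on the base from this theorem. We first prove it over any double $\infty$-category with conjoints, relative to any class of colimits that the base admits, the empty class included. This covers all monoidal $\infty$-categories, $(\infty,2)$-categories and $\infty$-equipments. Using lax modules, we then prove it over every virtual double $\infty$-category.

The second step rests on an embedding theorem: freely adjoining composites and conjoints to a virtual double $\infty$-category is fully faithful. A finite example shows that one cannot in general ask such an embedding to preserve existing composites.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

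Reutter and Zetto \cite{RZ} showed that over a presentably monoidal $\infty$-category $V$, an enriched $\infty$-category is the same thing as a \emph{marked module}: a presentable $V$-module with a map from a space $X$ whose image is a collection of atomic generators. This settled a conjecture of Berman \cite{Ber}. Following Hinich \cite{Hin}, their proof views an enriched category as a monad on $\Fun(X,V)$. It therefore needs the colimits in $V$ which make it possible to multiply matrices.

The definition of enriched $\infty$-category due to Gepner and Haugseng \cite{GH} needs far less. It makes sense over any \emph{virtual double $\infty$-category}, or generalized non-symmetric $\infty$-operad, which is also Leinster's setting for classical enrichment \cite{Lei}. Bases with many objects occur in practice: internal categories are enriched in spans \cite{Hau1}, and enrichment in double $\infty$-categories is used to study flow categories \cite{HO}. In this paper we prove the marked module theorem for this whole range of bases.

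\subsection*{Overview}

A double $\infty$-category $V$ has objects, vertical arrows, horizontal arrows and squares. We write $\otimes$ for horizontal composition and $V(a,b)$ for the $\infty$-category of horizontal arrows $a\hto b$. Roughly, a $V$-category $C$ is given by
\begin{itemize}
\item a space $X$ of objects, each $x\in X$ having an \emph{extent} $\epsilon x$ among the objects of $V$;
\item horizontal arrows $C(x,y):\epsilon x\hto\epsilon y$;
\item coherently associative and unital compositions $C(x,y)\otimes C(y,z)\to C(x,z)$.
\end{itemize}
An enriched functor $F:C\to D$ involves vertical arrows $\epsilon x\to\epsilon Fx$ and squares $C(x,y)\to D(Fx,Fy)$. As in \cite{RZ}, we write $\vCat(V)$ for the resulting $\infty$-category; no univalence condition is imposed.

Suppose first that $V$ has \emph{conjoints}, so that each vertical arrow $f:a\to b$ is represented by a horizontal arrow $f^\circ:b\hto a$. This is automatic for monoidal $\infty$-categories and $(\infty,2)$-categories, and it is half of the definition of an equipment. A \emph{$V$-module} $M$ consists of $\infty$-categories $M(a)$ with a coherent action $\otimes:M(a)\times V(a,b)\to M(b)$. Let $\cK$ be a class of colimit shapes, possibly empty. We call $V$, or $M$, \emph{$\cK$-cocomplete} if the categories $V(a,b)$, or $M(a)$, have $\cK$-colimits and $\otimes$ preserves them in each variable.

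\begin{defin*}
An object $m\in M(a)$ of a $\cK$-cocomplete module is \emph{atomic} if the functors $m\otimes-:V(a,b)\to M(b)$ have right adjoints $\iHom(m,-)$ which preserve $\cK$-colimits and the action. A \emph{marked $\cK$-module} is a $\cK$-cocomplete module with a family of atomic objects $m_x\in M(\epsilon x)$, indexed by a space, such that the objects $m_x\otimes v$ generate under $\cK$-colimits.
\end{defin*}

A morphism of marked $\cK$-modules is a $\cK$-cocontinuous module map $F$, a map $x\mapsto x'$ of indexing spaces, and vertical arrows $f_x:\epsilon x\to\epsilon x'$ with equivalences $Fm_x\simeq m_{x'}\otimes f_x^\circ$. We obtain an $\infty$-category $\MMod_{V,\cK}$.

\begin{introtheorem}[Theorems \ref{thm:main} and \ref{thm:natural}, Proposition \ref{prop:presentable}]\label{intro:A}
For every $\cK$-cocomplete double $\infty$-category $V$ with conjoints there is an equivalence
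\[\vCat(V)\simeq\MMod_{V,\cK}\]
under which $C(x,y)\simeq\iHom(m_x,m_y)$. It is natural in $V$, and change of enrichment corresponds to extension of scalars. If $V$ is presentably monoidal and $\cK$ consists of all small $\infty$-categories, it is the equivalence of \cite{RZ}.
\end{introtheorem}

Taking $\cK=\emptyset$, the theorem applies to every $(\infty,2)$-category, with no assumption on colimits, internal homs or accessibility.

In a virtual double $\infty$-category $\bV$ there need be neither conjoints nor horizontal composites. There are only cells $(v_1,\dots,v_n)\to w$ with two vertical sides $f,g$. A \emph{lax $\bV$-module} assigns an $\infty$-category to each object, a functor $f^*$ to each vertical arrow (contravariantly), a functor $-\otimes v$ to each horizontal arrow, and a transformation
\[f^*m\otimes v_1\otimes\dots\otimes v_n\longrightarrow g^*(m\otimes w)\]
to each cell, coherently. Equivalently, it is a module over the double $\infty$-category with conjoints $\bV^c$ freely generated by $\bV$. We call a marked $\emptyset$-module over $\bV^c$ a \emph{marked lax $\bV$-module} if the internal homs between its marked objects are horizontal arrows of $\bV$.

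\begin{introtheorem}[Theorem \ref{thm:virtual}]\label{intro:B}
For every virtual double $\infty$-category $\bV$, the $\infty$-category $\vCat(\bV)$ is equivalent to that of marked lax $\bV$-modules. The equivalence is natural with respect to all lax functors of bases.
\end{introtheorem}

\subsection*{An embedding theorem for virtual double categories}

To pass from Theorem \ref{intro:A} to Theorem \ref{intro:B}, we must know that $\bV^c$ has the same spaces of cells as $\bV$ between arrows of $\bV$. This is not formal, since conjoints allow one to paste arrangements of cells which could not be composed before.

\begin{introtheorem}[Proposition \ref{prop:spans} and Theorem \ref{thm:embedding}]\label{intro:C}
Every virtual double $\infty$-category $\bV$ embeds fully faithfully into the equipment of spans in an $\infty$-category of presheaves. Moreover, the universal lax functor $\bV\to\bV^c$ is fully faithful.
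\end{introtheorem}

When $\bV$ is a double $\infty$-category without conjoints, one might prefer an embedding, and hence modules, respecting its composites. Proposition \ref{prop:pinwheel} shows that this is impossible in general: such a functor can be forced to create new squares, and new enriched functors.

\subsection*{Comparison to earlier work}

\begin{enumerate}
\item \emph{Marked modules.} The notion and the presentably monoidal case are due to \cite[\S\S 5--6]{RZ}. In \cite[\S 9]{RZ}, small monoidal bases are handled by embedding them into presheaves, and the same method is indicated for operads. Zetto \cite{Zet} has since proved an analog for enriched operads, over a presentably symmetric monoidal base. In all these results the base has a single object and no nontrivial vertical arrows.
\item \emph{Weak actions.} For bases of this kind, Heine \cite{Hei} compares enriched $\infty$-categories with weakly tensored ones and constructs enveloping modules. The description of enriched categories by Segal presheaves, which we extend in \S\ref{sec:segal}, is due to \cite[\S 4.5]{GH} and goes back to Wood \cite{Woo}.
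\item \emph{Classical enrichment in bicategories.} Gordon and Power \cite{GP} relate categories enriched in a bicategory to its actions on categories. Our module $\cP_\cK(C)$ is a Kleisli object in the sense of Street \cite{Str}, in the many-object form called a collage; see Garner and Shulman \cite{GS}. Myers \cite{Mye} has a different embedding theorem, for ordinary virtual equipments.
\end{enumerate}
The proof of the equivalence in Theorem \ref{intro:A} uses neither monadicity nor \cite{RZ}. Its main inputs are Loubaton's theorem on the squares construction \cite{Lou} and the formula for free fibrations of $(\infty,2)$-categories \cite{AHM}. They are stated in Reminders \ref{rem:squares} and \ref{rem:free}. The proof of Theorem \ref{intro:C} combines Haugseng's description of algebras in spans \cite{Hau1} with a gluing argument of the kind introduced by Lafont \cite{Laf}. The counterexample is built from the pinwheel of Dawson and Par\'e \cite{DP}.

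\subsection{Plan of the paper}
In \S\ref{sec:enriched} we describe enriched categories as right fibrations of double categories. In \S\ref{sec:atomic} we attach such a fibration to a pointed module, and in \S\ref{sec:marked} we invert this construction on marked modules. The proof of Theorem \ref{intro:A} is completed in \S\ref{sec:functoriality}. Theorems \ref{intro:B} and \ref{intro:C} and the counterexample occupy \S\ref{sec:virtual}.

\subsection{Notation and conventions}
\begin{itemize}
\item From now on we drop the prefix $\infty$, so a $2$-category is an $(\infty,2)$-category. We write $\cS$ and $\Cat$ for the categories of spaces and of categories, and $\CAT$ for the $2$-category of categories.
\item Bases, modules and the set $\cK$ are small. Large ones are treated by passing to a larger universe.
\item Horizontal arrows, and $1$-morphisms in a $2$-category, are composed in diagrammatic order: $v\otimes w$ is $v$ followed by $w$. The unit at $a$ is $1_a$.
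\item Surjective means essentially surjective, and $|B|$ is the space obtained from a category $B$ by inverting all morphisms. Cofinal functors are those left orthogonal to right fibrations; right adjoints are cofinal.
\end{itemize}

\section{Enriched categories}\label{sec:enriched}

We recall the bases of enrichment and then rewrite enriched categories as fibrations.

\subsection{Recollections on double categories}

A \emph{double category} is a functor $V:\Delta^\op\to\Cat$ satisfying the Segal condition. Their category is $\Dbl$, and its morphisms are \emph{double functors}. The morphisms of $V_0$ are the vertical arrows. The objects and morphisms of $V_1$ are the horizontal arrows and squares, and $V(a,b)$ is the fiber of $V_1\to V_0\times V_0$. Monoidal categories are the case $V_0=*$.

A \emph{conjoint} of a vertical arrow $f:a\to b$ is a horizontal arrow $f^\circ:b\hto a$ with squares $\eta:1_a\to f^\circ$ over $(f,\id_a)$ and $\zeta:f^\circ\to1_b$ over $(\id_b,f)$, such that $\zeta\circ\eta\simeq1_f$ and $\zeta\otimes\eta\simeq\id_{f^\circ}$ relative to the boundaries. Companions are defined dually. An \emph{equipment} is a double category with all companions and conjoints.

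\begin{reminder}[{\cite[\S 3.1, \S A.1]{GH}}]\label{rem:virtual}
A morphism of $\Delta^\op$ is \emph{inert} if it is given by the inclusion of an interval $I\subseteq[n]$. A \emph{virtual double category} is a functor $\bV\to\Delta^\op$ such that inert morphisms have coCartesian lifts $\sigma\to\sigma|_I$, also called inert, the fibers $\bV_n$ satisfy the Segal condition, and each $\sigma$ is the limit relative to $\Delta^\op$ of its edges and vertices. A \emph{lax functor} is a functor over $\Delta^\op$ preserving inert morphisms. It is \emph{fully faithful} if it is so on total categories. The coCartesian unstraightening $V^\otimes$ of a double category is a virtual double category, and $V\mapsto V^\otimes$ has a left adjoint $\Env$.
\end{reminder}

\begin{reminder}[{\cite[Thm.~3.4.1]{Lou}, see also \cite[\S 3]{LR}}]\label{rem:squares}
By a \emph{frame} $(A,\bB)$ we mean a category $A$, a $2$-category $\bB$ and a functor $A^\op\to\bB$, written $a\mapsto a$ and $f\mapsto f^\circ$. It is \emph{surjective} if this functor is. The \emph{squares construction} is a right adjoint functor $\Sq$ from frames to $\Dbl$. The double category $V=\Sq(A,\bB)$ has $V_0=A$ and $V(a,b)=\bB(a,b)$. A square $v'\to v$ with left and right sides $f$ and $g$ is a $2$-morphism
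\begin{equation}\label{eq:square}
f^\circ\otimes v'\To v\otimes g^\circ,
\end{equation}
and squares compose by pasting. Loubaton's theorem says that $\Sq$ restricts to an equivalence between surjective frames and the full subcategory $\Dbl^c\subseteq\Dbl$ of double categories with conjoints. It is stated there for companions; our version results from reversing vertical arrows and $2$-morphisms.
\end{reminder}

\begin{obs}\label{obs:squares}
Replacing $\bB$ by the full image of $A^\op$ does not change $\Sq(A,\bB)$. Hence $\Sq$ is an equivalence on the space of maps from a surjective frame to any frame. For the same reason its left adjoint takes values in surjective frames, so $\Dbl^c\subseteq\Dbl$ is reflective.
\end{obs}

\subsection{Enriched categories as Segal presheaves}\label{sec:segal}

\begin{defin}[{cf.\ \cite[\S 4.3]{GH}}]
For a space $X$, let $\Delta_X^\op\to\Delta^\op$ be the left fibration classified by $[n]\mapsto X^{n+1}$. A \emph{$\bV$-category} with space of objects $X$ is a lax functor $C:\Delta_X^\op\to\bV$. Its values in degrees $0$ and $1$ are written $\epsilon x$ and $C(x,y)$. These lax functors form a full subcategory of $\Fun_{/\Delta^\op}(\Delta_X^\op,\bV)$, whose Cartesian unstraightening in $X$ is $\vCat(\bV)\to\cS$. We write $\vEnr\to\Dbl$ for the coCartesian unstraightening of $V\mapsto\vCat(V):=\vCat(V^\otimes)$, and $\phi_!$ for transport along $\phi$.
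\end{defin}

\begin{defin}
A \emph{Segal presheaf} on a double category $V$ is a double functor $E\to V$ for which $E_0\to V_0$ and $E_1\to V_1$, and hence all $E_n\to V_n$, are right fibrations. Put $X=|E_0|$. We call $E$ \emph{representable} if all fibers of $E_0\to X$ and of $E_1\to X\times X$ have terminal objects, and the source and target functors preserve these.
\end{defin}

\begin{prop}\label{prop:nerve}
There is a fully faithful functor $\vEnr\to\Arr(\Dbl)$ over $\Dbl$, written $C\mapsto(E(C)\to V)$, whose image consists of the representable Segal presheaves. The fibers of $E(C)_0$ over $x$ and of $E(C)_1$ over $(x,y)$ are $(V_0)_{/\epsilon x}$ and $(V_1)_{/C(x,y)}$.
\end{prop}
\begin{proof}
Let $\cR\subseteq\Arr(\Cat)$ be the full subcategory of right fibrations whose source has a terminal object. By naturality of the Yoneda embedding \cite{HHLN}, the target functor $\cR\to\Cat$ is the universal coCartesian fibration. Its coCartesian morphisms are those preserving terminal objects. So the category of pairs $(V,C)$, with $C:\Delta_X^\op\to V^\otimes$ a functor over $\Delta^\op$, is the category of double categories $V$ with a lift to $\cR$ of $\Delta_X^\op\to\Delta^\op\xrightarrow{V}\Cat$.

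Since $\Delta_X^\op\to\Delta^\op$ is a left fibration, we have $\Fun(\Delta_X^\op,\Cat)\simeq\Fun(\Delta^\op,\Cat)_{/X^{\bullet+1}}$, with restriction along maps of spaces corresponding to pullback. Hence $\vEnr$ is a full subcategory of the category of triples $(X,V,E\to X^{\bullet+1}\times V)$ with $E\in\Fun(\Delta^\op,\Cat)$. A triple belongs to it if and only if each fiber $E_{n,\vec x}\to V_n$, for $\vec x\in X^{n+1}$, lies in $\cR$, and inert maps preserve the terminal objects of these fibers.

For such a triple each $E_n\to V_n$ is a right fibration, and $E$ satisfies the Segal condition because slices commute with limits. The fibers $E_{n,\vec x}$ are weakly contractible, so $|E_n|\simeq X^{n+1}$. Thus $E$ is a representable Segal presheaf, and forgetting $X$ is fully faithful. Conversely, for a representable Segal presheaf, $E_{n,\vec x}$ is an iterated pullback of categories with terminal objects along functors preserving them. It therefore has a terminal object, and inert maps preserve it.
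\end{proof}

\section{Modules and atomic objects}\label{sec:atomic}

In this section and the next, we fix a set of categories $\cK$ and a $\cK$-cocomplete double category $V$ with conjoints. We write $V=\Sq(A,\bB)$ for a surjective frame $(A,\bB)$. A \emph{$V$-module} is a $2$-functor $M:\bB\to\CAT$, and $m\otimes v$ stands for $M(v)(m)$. For monoidal $V$ this is a right $V$-module in $\Cat$.

\subsection{Recollections on free fibrations}

\begin{reminder}[\cite{AHM}]\label{rem:free}
A \emph{$(0,1)$-fibration} of $2$-categories has coCartesian lifts of $1$-morphisms and Cartesian lifts of $2$-morphisms, the latter stable under whiskering. Unstraightening identifies functors from $\bB$ to $2$-categories with $(0,1)$-fibrations over $\bB$, compatibly with pullback. For a module $M$, the unstraightening $\smallint M\to\bB$ has objects $(a,m\in M(a))$. On hom categories it is the right fibration classified by $v\mapsto\Map(m\otimes v,n)$.

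The free $(0,1)$-fibration on a $2$-functor $p:\bE\to\bB$ is the target projection $\bE\times_\bB\Arr^{\mathrm{oplax}}(\bB)\to\bB$. This goes back to Abell\'an and Stern; see \cite{AHM} or \cite[Thm.~A.4]{Hau2}. Its fiber $\bE{\downarrow}b$ has objects $(x,v:px\to b)$, and transport is by postcomposition. The hom category from $(x,v)$ to $(y,w)$ is
\begin{equation}\label{eq:comma}
\bE(x,y)\times_{\bB(px,b)}\bB(px,b)_{v/}=\{(u:x\to y,\ \alpha:v\To pu\otimes w)\}.
\end{equation}
\end{reminder}

\begin{obs}\label{obs:free}
The inclusion of categories into $2$-categories has a left adjoint $\tau$, which applies $|-|$ to hom categories. It preserves finite products, so this is an adjunction of $2$-categories. The module $L\bE:=\tau(\bE{\downarrow}-)$ therefore satisfies
\[\Map(L\bE,N)\simeq\Map_{/\bB}(\bE,\smallint N)\]
for all modules $N$. The unit sends $x$ to $m_x:=(x,1_{px})$, so that $m_x\otimes v=(x,v)$. It sends $u:x\to y$ to $\bar u:=(u,\id):m_x\otimes pu\to m_y$. The morphism $(u,\alpha)$ in \eqref{eq:comma} is the composite $(\bar u\otimes w)\circ(m_x\otimes\alpha)$.
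\end{obs}

\subsection{Atomic objects and markings}

A \emph{$\cK$-module} is a module $M$ whose values have $\cK$-colimits and whose action $M(a)\times V(a,b)\to M(b)$ preserves them in each variable. Maps of $\cK$-modules are required to preserve $\cK$-colimits.

\begin{defin}
An object $m\in M(a)$ of a $\cK$-module is \emph{atomic} if each $m\otimes-:V(a,b)\to M(b)$ has a right adjoint $\iHom(m,-)$ preserving $\cK$-colimits, and all the canonical maps $\iHom(m,n)\otimes w\to\iHom(m,n\otimes w)$ are invertible.
\end{defin}

Write $\ev:m\otimes\iHom(m,n)\to n$ for the counit. For atomic $m$, the assignment $\alpha\mapsto(\ev\otimes w)\circ(m\otimes\alpha)$ is thus an equivalence
\begin{equation}\label{eq:atomic}
\Map(v,\iHom(m,n)\otimes w)\simeq\Map(m\otimes v,n\otimes w).
\end{equation}

\begin{defin}
For a module $M$, let $UM$ be the presheaf $a\mapsto M(a)^\simeq$ on $A$. A \emph{pointed $\cK$-module} $(P,M)$ is a $\cK$-module $M$ with a map of presheaves $P\to UM$, written $p\mapsto m_p$. These form a comma category. A space $X$ with a map $\epsilon:X\to A$ determines the presheaf
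\[P_X:=\colim_{x\in X}\Map_A(-,\epsilon x).\]
A map $P_X\to UM$ is a family of objects $m_x\in M(\epsilon x)$, and we abbreviate $(P_X,M)$ to $(X,M)$. We call $(X,M)$ a \emph{marked $\cK$-module} if all $m_x$ are atomic and each $M(b)$ is generated under $\cK$-colimits by the objects $m_x\otimes v$. The full subcategory on the marked $\cK$-modules is $\MMod_{V,\cK}$.
\end{defin}

\begin{lemma}\label{lem:conservative}
Let $F:(X,M)\to(X,N)$ be a map of marked $\cK$-modules which is the identity on $P_X$. If all maps $\iHom(m_x,m_y)\to\iHom(Fm_x,Fm_y)$ are invertible, then so is $F$.
\end{lemma}
\begin{proof}
Both $m_x$ and $Fm_x$ are atomic. So the objects $n$ for which $\iHom(m_x,n)\to\iHom(Fm_x,Fn)$ is invertible are closed under the action and under $\cK$-colimits. They include all $m_y$, hence all objects. It follows that $\Map(n',n)\to\Map(Fn',Fn)$ is invertible for $n'=m_x\otimes v$, and then for all $n'$ by taking colimits. Thus $F$ is fully faithful. Its image is closed under $\cK$-colimits and contains the generators.
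\end{proof}

\subsection{The Segal presheaf of a pointed module}

\begin{constr}
Let $(P,M)$ be a pointed module, and let $A_P\to A$ be the right fibration classified by $P$. Unstraightening $P\to UM$ gives a functor $A_P^\op\to\smallint M$ over $A^\op\to\bB$ which sends every morphism to a coCartesian one. We define
\[\chi(P,M):=\Sq(A_P,\smallint M)\longrightarrow\Sq(A,\bB)=V.\]
A horizontal arrow $p\hto q$ of $\chi(P,M)$ is a horizontal arrow $v$ of $V$ with a morphism $m_p\otimes v\to m_q$. A fully faithful module map $M\to N$ induces an equivalence $\chi(P,M)\simeq\chi(P,N)$.
\end{constr}

\begin{lemma}\label{lem:chi}
The double functor $\chi(P,M)\to V$ is a Segal presheaf. If $P=P_X$ and all $m_x$ are atomic, it is representable with space of objects $X$. The terminal object over $(x,y)$ is then $\ev:m_x\otimes\iHom(m_x,m_y)\to m_y$.
\end{lemma}
\begin{proof}
In degree $0$ we have the right fibration $A_P\to A$. In degree $1$, fix a horizontal arrow $u=(v,e:m_p\otimes v\to m_q)$ and a square $\alpha:f^\circ\otimes v'\To v\otimes g^\circ$ of $V$. We claim that the space of lifts of $\alpha$ with target $u$ is contractible. The sides lift uniquely to arrows $\tilde f,\tilde g$ of $A_P$. Since $\smallint M\to\bB$ is a right fibration on hom categories, $\alpha$ lifts uniquely to a $2$-morphism $t\To u\otimes\tilde g^\circ$. Since $\tilde f^\circ$ is coCartesian, $t$ factors uniquely as $\tilde f^\circ\otimes u'$ with $u'$ over $v'$. This proves the claim. Moreover, $u'$ is given by
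\[\alpha^*e=(e\otimes g^\circ)\circ(m_p\otimes\alpha):\ m_p\otimes f^\circ\otimes v'\to m_q\otimes g^\circ.\]

Now let $P=P_X$. Then $A_P=\Arr(A)\times_AX$ has fiber $A_{/\epsilon x}$ over $x$, so $|A_P|\simeq X$. An object of $\chi(X,M)_1$ over $(x,y)$ consists of $f:a\to\epsilon x$, $g:b\to\epsilon y$, $v:a\hto b$ and $e':m_x\otimes f^\circ\otimes v\to m_y\otimes g^\circ$. By the first paragraph, its space of maps to $\ev$ over $(x,y)$ is the fiber over $e'$ of
\[\Map(f^\circ\otimes v,\iHom(m_x,m_y)\otimes g^\circ)\to\Map(m_x\otimes f^\circ\otimes v,m_y\otimes g^\circ),\qquad\alpha\mapsto\alpha^*\ev.\]
This fiber is contractible by \eqref{eq:atomic}, so $\ev$ is terminal. Its source and target are the terminal objects of $A_{/\epsilon x}$ and $A_{/\epsilon y}$.
\end{proof}

\section{Marked modules}\label{sec:marked}

By Proposition \ref{prop:nerve} and Lemma \ref{lem:chi}, $\chi$ defines a functor $\MMod_{V,\cK}\to\vCat(V)$. We construct its inverse, first without colimits.

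\subsection{The Kleisli module}

\begin{prop}\label{prop:kleisli}
For every $V$-category $C$ there are a marked $\emptyset$-module $(X,L)$ and an equivalence $E(C)\simeq\chi(X,L)$ over $V$ such that, for every pointed module $(Q,N)$, the induced map
\[\Map((X,L),(Q,N))\to\Map_{/V}(E(C),\chi(Q,N))\]
is an equivalence.
\end{prop}
\begin{proof}
Write $E=E(C)$. The fiberwise terminal objects define fully faithful right adjoints $X^{n+1}\to E_n$ of the projections. Let $E'_n\subseteq E_n$ be the full subcategory of objects all of whose vertices lie in $X\subseteq E_0$. These form a double category $E'$ with $E'_0=X$. The functor $X^{n+1}\to E_n$ lands in $E'_n$ and is still a right adjoint there. Hence $E'_n\to E_n$ is cofinal by \cite[Prop.~4.1.1.3]{HTT}.

All vertical arrows of $E'$ are invertible, so $E'$ has conjoints. By Reminder \ref{rem:squares}, $E'=\Sq(X,\bE)$ for a surjective frame, and $E'\to V$ comes from a map of frames. Let $p:\bE\to\bB$ be its $2$-functor. By Proposition \ref{prop:nerve}, $\bE(x,y)=\bB(\epsilon x,\epsilon y)_{/C(x,y)}$. This category has a terminal object $e_{xy}$ lying over $C(x,y)$.

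Let $L=L\bE$, pointed by the objects $m_x$ of Observation \ref{obs:free}. Naturally in $(Q,N)$, we have
\begin{align*}
\Map_{/V}(E,\chi(Q,N))&\simeq\Map_{/V}(E',\chi(Q,N))\\
&\simeq\Map_{/A}(X,A_Q)\times_{\Map_{/\bB}(X,\smallint N)}\Map_{/\bB}(\bE,\smallint N)\\
&\simeq\Map(P_X,Q)\times_{\Map(P_X,UN)}\Map(L,N)\\
&=\Map((X,L),(Q,N)).
\end{align*}
The first equivalence uses Lemma \ref{lem:chi} and the orthogonality of levelwise cofinal maps to levelwise right fibrations. The next two are Observations \ref{obs:squares} and \ref{obs:free}.

Every object of $L$ has the form $m_y\otimes w$. The category \eqref{eq:comma} is a left fibration over $\bE(x,y)$, so its realization is its fiber over the terminal object $e_{xy}$. That is, $\alpha\mapsto(\bar e_{xy}\otimes w)\circ(m_x\otimes\alpha)$ is an equivalence
\begin{equation}\label{eq:kleisli}
\Map(v,C(x,y)\otimes w)\simeq\Map(m_x\otimes v,m_y\otimes w).
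\end{equation}
Thus $\iHom(m_x,m_y\otimes w)$ exists and equals $C(x,y)\otimes w$, with counit $\bar e_{xy}\otimes w$. These counits are stable under the action, so $m_x$ is atomic and $(X,L)$ is marked.

Finally, the identity of $(X,L)$ corresponds to a map $E\to\chi(X,L)$ over $V$. It is the identity on $X$ and sends $e_{xy}$ to the counit $\bar e_{xy}$. By Lemma \ref{lem:chi} it preserves the fiberwise terminal objects. A map between representable right fibrations which preserves terminal objects is an equivalence, so $E\simeq\chi(X,L)$.
\end{proof}

\subsection{Adjoining colimits}

\begin{prop}\label{prop:colimits}
For every marked $\emptyset$-module $(X,L)$ there is a fully faithful module map $\iota:L\to\widehat L$ such that $(X,\widehat L)$ is a marked $\cK$-module and, for every $\cK$-module $N$, restriction identifies $\cK$-module maps $\widehat L\to N$ with module maps $L\to N$.
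\end{prop}
\begin{proof}
Consider the $2$-category of categories equipped with a collection of cocones of shapes in $\cK$. Its morphisms are the functors preserving these collections up to equivalence, and its $2$-morphisms are all natural transformations. The $\cK$-cocomplete categories with their colimit cocones form a full sub-$2$-category. By \cite[Prop.~5.3.6.2]{HTT} the inclusion has a left adjoint $2$-functor $B\mapsto\widehat B$. The image of $B$ generates $\widehat B$ under $\cK$-colimits, and $B\to\widehat B$ is fully faithful if the chosen cocones are colimits.

Equip $L(b)$ with the cocones $m_x\otimes q$, where $q$ is a $\cK$-colimit cocone in $V(\epsilon x,b)$. They are colimits because $m_x\otimes-$ is a left adjoint, and the action preserves this collection. Applying the $2$-functor above gives a module $\widehat L$ and a fully faithful module map $\iota$. Each functor $-\otimes w$ on $\widehat L$ preserves $\cK$-colimits. The objects $n$ for which $n\otimes-$ preserves $\cK$-colimits are therefore closed under $\cK$-colimits, and they include all $\iota m_x\otimes v$. So $\widehat L$ is a $\cK$-module. Any module map $F$ from $L$ to a $\cK$-module sends $m_x\otimes q$ to the colimit cocone $Fm_x\otimes q$. This gives the universal property.

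It remains to see that $\iota m_x$ is atomic. We have $\iHom(m_x,m_y\otimes q)\simeq\iHom(m_x,m_y)\otimes q$, so both functors in the adjunction $V(\epsilon x,b)\rightleftarrows L(b)$ preserve the chosen cocones. Since $2$-functors preserve adjunctions, $\iota m_x\otimes-$ has a right adjoint preserving $\cK$-colimits. The map $\iHom(\iota m_x,n)\otimes w\to\iHom(\iota m_x,n\otimes w)$ is invertible for $n$ in $L$, because $\iota$ is fully faithful. Both sides preserve $\cK$-colimits in $n$, so it is always invertible.
\end{proof}

\subsection{The equivalence}

For a $V$-category $C$, let $\cP_\cK(C):=\widehat L$ with $L$ as in Proposition \ref{prop:kleisli}. The two propositions give $E(C)\simeq\chi(X,\cP_\cK(C))$, and show that $\chi$ induces an equivalence
\begin{equation}\label{eq:universal}
\Map((X,\cP_\cK(C)),(Q,N))\simeq\Map_{/V}(E(C),\chi(Q,N))
\end{equation}
for every pointed $\cK$-module $(Q,N)$, marked or not.

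\begin{theorem}\label{thm:main}
Let $V$ be a $\cK$-cocomplete double category with conjoints. Then $\chi:\MMod_{V,\cK}\to\vCat(V)$ is an equivalence, with inverse $C\mapsto(X,\cP_\cK(C))$.
\end{theorem}
\begin{proof}
We have just seen that $\chi$ is surjective, and that it is an equivalence on spaces of maps out of $(X,\cP_\cK(C))$. It suffices to show that every marked $\cK$-module $(X,M)$ has this form. Write $\chi(X,M)=E(C)$. Under \eqref{eq:universal}, the identity corresponds to a map $F:(X,\cP_\cK(C))\to(X,M)$ which is the identity on $P_X$ and for which $\chi(F)$ is invertible. In particular $\chi(F)$ preserves fiberwise terminal objects. By Lemma \ref{lem:chi}, $F$ preserves the internal homs between marked objects. By Lemma \ref{lem:conservative} it is invertible.
\end{proof}

\begin{ex}
\begin{enumerate}
\item Let $V$ be any monoidal category or $2$-category and $\cK=\emptyset$. The module of $C$ has as objects the formal tensors $m_x\otimes v$, with mapping spaces \eqref{eq:kleisli}.
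\item Let $\cK$ consist of all small categories. The theorem applies to cocomplete monoidal categories which are not presentable, such as the category $\PrL$ of presentable categories itself.
\item Let $\cT$ be a category with finite limits. By \cite{Hau1}, Segal objects in $\cT$ are the same as $\Span(\cT)$-categories with $X=*$. So they are the same as $\Span(\cT)$-modules marked by a single atomic generator.
\end{enumerate}
\end{ex}

\section{Functoriality of marked modules}\label{sec:functoriality}

We now let the base vary, and then compare with \cite{RZ}.

\subsection{Functoriality in the base}

Let $\Dbl^c_\cK$ be the category of $\cK$-cocomplete double categories with conjoints, and double functors preserving the $\cK$-colimits in the categories $V(a,b)$. A morphism $\phi:V\to W$ in it induces a restriction functor $\phi^*$ on pointed $\cK$-modules. In the Cartesian unstraightening of these functors, let $\MMod_\cK\to\Dbl^c_\cK$ be the full subcategory of marked $\cK$-modules.

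\begin{theorem}\label{thm:natural}
The functors $\chi$ assemble into an equivalence $\MMod_\cK\simeq\Dbl^c_\cK\times_\Dbl\vEnr$ over $\cS\times\Dbl^c_\cK$. For $\phi:V\to W$ in $\Dbl^c_\cK$, the $\cK$-module $\cP_\cK(\phi_!C)$ is the extension of scalars of $\cP_\cK(C)$, that is, it corepresents $\Map(\cP_\cK(C),\phi^*-)$.
\end{theorem}
\begin{proof}
Unstraightening turns restriction into pullback of frames, and $\Sq$ preserves pullbacks. So $\chi$ extends to a functor into $\Arr(\Dbl)$ on pointed modules over varying bases, and $\chi(\phi^*(Q,N))\simeq V\times_W\chi(Q,N)$. By Proposition \ref{prop:nerve} we obtain the functor in the statement. It is surjective by Theorem \ref{thm:main}. On spaces of morphisms over $\phi$ it is the map
\[\Map((X,M),\phi^*(Q,N))\to\Map_{/V}(\chi(X,M),\chi(\phi^*(Q,N))),\]
which is an equivalence by Theorem \ref{thm:main} and \eqref{eq:universal}.

For the second claim, note that $N\mapsto(UN,N)$ is right adjoint to forgetting the pointing, and commutes with $\phi^*$. The map $E(C)\to E(\phi_!C)$ is the identity on $X$ and preserves fiberwise terminal objects, so it is levelwise cofinal. Using \eqref{eq:universal} twice,
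\begin{align*}
\Map(\cP_\cK(\phi_!C),N)&\simeq\Map_{/W}(E(\phi_!C),\chi(UN,N))\\
&\simeq\Map_{/W}(E(C),\chi(UN,N))\simeq\Map(\cP_\cK(C),\phi^*N).\qedhere
\end{align*}
\end{proof}

\subsection{The presentable case}

Here we work in a larger universe, take $\cK$ to consist of all small categories, and keep the spaces $X$ small. In \cite[\S 6]{RZ} it is shown that sending $C$ to its enriched presheaf category, marked by the representables, is an equivalence over $\cS\times\Alg(\PrL)$ from enriched categories to presentable marked modules. The internal homs between representables are the objects $C(x,y)$.

\begin{prop}\label{prop:presentable}
If all $V(a,b)$ are presentable, then so are the values of every marked $\cK$-module. Over $\Alg(\PrL)$, the equivalence of Theorem \ref{thm:natural} is inverse to that of \cite{RZ}.
\end{prop}
\begin{proof}
Fix $b$, and choose a regular cardinal $\kappa$ such that every $V(\epsilon x,b)$ is $\kappa$-compactly generated. The objects $m_x\otimes v$ with $v$ $\kappa$-compact form a small set generating $M(b)$ under colimits. By atomicity they corepresent functors to small spaces which preserve $\kappa$-filtered colimits. So $M(b)$ is locally small and $\kappa$-compactly generated. In particular, over $\Alg(\PrL)$ our marked modules are those of \cite{RZ}.

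Composing the equivalence of \cite{RZ} with $\chi$ gives an autoequivalence $\Theta$ of enriched categories over $\cS\times\Alg(\PrL)$, with $(\Theta C)(x,y)\simeq C(x,y)$. We show that any such $\Theta$ is equivalent to the identity.

Let $F_{n,k}\in\Alg(\PrL)$ corepresent $V\mapsto\Map([k],V_n)$. It is the category of presheaves on a poset, namely the free monoidal category on $n$ disjoint copies of $[k]$. Let $v_i$ be the top element of the $i$th copy, and let $T_{n,k}$ be the free $F_{n,k}$-category on the graph $0\xrightarrow{v_1}1\to\cdots\xrightarrow{v_n}n$. By the formula for free algebras \cite[Appendix A]{GH}, its hom objects are $v_{i+1}\otimes\dots\otimes v_j$ for $i\le j$ and are empty otherwise. In particular they are subterminal.

If a $W$-category $D$ with space of objects $Y$ has subterminal hom objects, then each $E(D)_n\to Y^{n+1}\times W_n$ is fully faithful. So a morphism into $D$ over a given morphism of $\cS\times\Alg(\PrL)$ is unique if it exists, and it exists as soon as the required maps of hom objects do. It follows that the $T_{n,k}$ form a bicosimplicial object $T$, and that $\Theta T\simeq T$ over $\cS\times\Alg(\PrL)$. Likewise the tautological functors $[k]\to(F_{n,k})_n$ lift uniquely, hence compatibly, to the fiber of $E(T_{n,k})_n$ over $(0,\dots,n)$. These lifts induce natural maps
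\[\Map(T_{n,k},C)\to\Map([k],E(C)_n)\]
over $X^{n+1}\times\Map([k],V_n)$. They are equivalences, since over $(\vec x,\phi)$ both fibers are $\prod_i\Map(\phi v_i,C(x_{i-1},x_i))$. Now $\Map(T,\Theta C)\simeq\Map(\Theta T,\Theta C)\simeq\Map(T,C)$ gives $E(\Theta C)\simeq E(C)$ over $V$, naturally in $(V,C)$. We conclude by Proposition \ref{prop:nerve}.
\end{proof}

\section{Enriching in virtual double categories}\label{sec:virtual}

By Reminder \ref{rem:virtual} and Observation \ref{obs:squares}, the functor $V\mapsto V^\otimes$ from $\Dbl^c$ to virtual double categories has a left adjoint $\bV\mapsto\bV^c$. We show that its unit is fully faithful and deduce Theorem \ref{intro:B}.

\subsection{Embedding into spans}

\begin{constr}[{cf.\ \cite{Hau1}}]\label{constr:spans}
Let $\Sigma^n$ be the poset of nonempty intervals in $[n]$ under reverse inclusion. A map $\theta:[m]\to[n]$ sends $J\in\Sigma^m$ to the smallest interval $\langle\theta J\rangle$ containing $\theta(J)$. For a category $\cT$ with finite limits, $\Span(\cT)_n\subseteq\Fun(\Sigma^n,\cT)$ consists of the diagrams whose value on each interval is the iterated pullback of the values on its edges and vertices. This defines the equipment $\Span(\cT)$.

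The Cartesian fibration classified by $\Sigma^\bullet$ is the source projection $\Arr^{\mathrm{inert}}(\Delta^\op)\to\Delta^\op$. By \cite[Prop.~7.3]{GHN}, a functor over $\Delta^\op$ from $\bW$ to the unstraightening of $\Fun(\Sigma^\bullet,\cT)$ is thus a functor $\bW\times_{\Delta^\op}\Arr^{\mathrm{inert}}(\Delta^\op)\to\cT$. For a virtual double category $\bW$, the source is $\Arr^{\mathrm{inert}}(\bW)$. Using the target projection, a functor $H:\bW\to\cT$ therefore induces a functor
\[\bar H:\sigma\mapsto\big(I\mapsto H(\sigma|_I)\big)\]
over $\Delta^\op$. It preserves inert morphisms, and it is natural in $H$ and in $\bW$.

Each $\sigma\in\bW_n$ is the relative limit of its edges and vertices, and the underlying cone in $\Delta^\op$ is a limit cone. So $\sigma$ is their limit in $\bW$ by \cite[Prop.~4.3.1.5]{HTT}. If $H$ preserves these limits, then $\bar H$ is a lax functor $\bW\to\Span(\cT)^\otimes$.
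\end{constr}

Let $\phi:\bV\to\bW$ be a lax functor, and put $H_\phi(\rho)=\Map_\bW(\phi-,\rho)$. This is a presheaf on the total category $\bV$. Let $\cT\subseteq\Fun(\bV^\op,\cS)$ be any full subcategory closed under finite limits which contains the representables and all $H_\phi(\rho)$. The Yoneda embedding and $H_\phi$ preserve limits, so Construction \ref{constr:spans} gives lax functors and a transformation over $\Delta^\op$:
\[Y:\bV\to\Span(\cT)^\otimes,\qquad N:\bW\to\Span(\cT)^\otimes,\qquad\gamma:Y\to N\phi.\]

\begin{prop}\label{prop:spans}
For $\sigma\in\bV$ and $\rho\in\bW$, the map $\Map_\bW(\phi\sigma,\rho)\to\Map(Y\sigma,N\rho)$ induced by $\gamma$ is an equivalence. In particular $Y$ is fully faithful.
\end{prop}
\begin{proof}
Let $\sigma\in\bV_n$ and $\rho\in\bW_m$, and consider the fibers over $\theta:[m]\to[n]$. By the Yoneda lemma, the fiber of the target is the space of transformations
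\[\phi\sigma|_{\langle\theta J\rangle}\to\rho|_J\]
in $\bW$, natural in $J\in\Sigma^m$. Such a transformation lies over a natural family of monotone maps $J\to\langle\theta J\rangle$. Naturality for the one-element intervals forces these maps to be the restrictions of $\theta$.

All morphisms in the diagram $J\mapsto\phi\sigma|_{\langle\theta J\rangle}$ are inert, hence coCartesian. So this diagram is a left Kan extension, relative to $\Delta^\op$, of its value at the initial object $[m]\in\Sigma^m$. Evaluation at $[m]$ therefore identifies our space with that of maps $\phi\sigma|_{\langle\theta[m]\rangle}\to\rho$ over $\theta:[m]\to\langle\theta[m]\rangle$. These are the maps $\phi\sigma\to\rho$ over $\theta$. The last claim is the case $\phi=\id$.
\end{proof}

\subsection{Gluing}

The following criterion is classical for ordinary double categories, see \cite[\S 4]{Shu}.

\begin{lemma}\label{lem:conjoints}
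A double category $V$ has conjoints if and only if, for every vertical arrow $f:a\to b$, the arrow $(f,\id_a)$ has a lift starting at $1_a$ which is coCartesian for $V_1\to V_0\times V_0$.
\end{lemma}
\begin{proof}
In $\Sq(A,\bB)$, the identity of $f^\circ$ defines a square $1_a\to f^\circ$ over $(f,\id_a)$. Precomposition with it identifies squares $f^\circ\to v$ over $(h,k)$ with squares $1_a\to v$ over $(hf,k)$, since both are $2$-morphisms $h^\circ\otimes f^\circ\To v\otimes k^\circ$. So it is coCartesian.

Conversely, let $\eta:1_a\to u$ be a coCartesian lift. Factor $1_f$ as $\zeta\circ\eta$ with $\zeta:u\to1_b$ over $(\id_b,f)$. Functoriality and unitality of $\otimes$ give
\[(\zeta\otimes\eta)\circ\eta\simeq(\zeta\otimes\eta)\circ(\eta\otimes\id_{1_a})\simeq(\zeta\circ\eta)\otimes\eta\simeq1_f\otimes\eta\simeq\eta\]
over $(f,\id_a)$. As $\eta$ is coCartesian, $\zeta\otimes\eta\simeq\id_u$.
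\end{proof}

For a functor $N:B\to D$, let $D{\downarrow}N$ be the category of triples $(d,b,d\to Nb)$.

\begin{lemma}\label{lem:comma}
Let $N:B\to D$ lie over $N':B'\to D'$ in a commutative square of categories. A morphism of $D{\downarrow}N$ whose components are coCartesian over $D'$ and $B'$ is coCartesian over $D'{\downarrow}N'$. Given $(d,b,d\to Nb)$ and a morphism out of its image in $D'{\downarrow}N'$, any coCartesian lifts $d\to\bar d$ and $b\to\bar b$ of the components extend to a lift of the morphism.
\end{lemma}
\begin{proof}
Mapping spaces in $D{\downarrow}N$ have the form $\Map(d,d_1)\times_{\Map(d,Nb_1)}\Map(b,b_1)$. The square of mapping spaces testing whether a morphism is coCartesian is thus a fiber product of three such squares, each a pullback by assumption. For the second claim, the universal property of $d\to\bar d$ factors $d\to Nb\to N\bar b$ through a map $\bar d\to N\bar b$ with the prescribed image in $D'$.
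\end{proof}

\begin{theorem}\label{thm:embedding}
For every virtual double category $\bV$, the unit $\phi:\bV\to(\bV^c)^\otimes$ is fully faithful. Every object of $\bV^c$ comes from $\bV$, and every horizontal arrow is a composite of horizontal arrows of $\bV$ and conjoints of vertical arrows of $\bV$.
\end{theorem}
\begin{proof}
Write $W=\bV^c$. Choose a small $\cT$ as above, put $D=\Span(\cT)$, and consider $Y$, $N$ and $\gamma$ for the unit $\phi$. Let $G^\otimes\subseteq D^\otimes{\downarrow}N$ be the full subcategory of triples whose arrow lies over an identity of $\Delta^\op$.

Apply Lemma \ref{lem:comma} with $N'=\id_{\Delta^\op}$. It shows that $G^\otimes\to\Delta^\op$ is a coCartesian fibration, and that the projection $r:G^\otimes\to W^\otimes$ preserves coCartesian morphisms. The fibers are $G_n=D_n{\downarrow}N_n$. They satisfy the Segal condition, because $N$ preserves inert morphisms and comma categories commute with limits. So $r:G\to W$ is a double functor.

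Now apply Lemma \ref{lem:comma} to $N_1:W_1\to D_1$ over $N_0\times N_0$. Both $W$ and $D$ have conjoints, so they have the coCartesian lifts of Lemma \ref{lem:conjoints}. Horizontal units in $G$ project to horizontal units in $D$ and $W$. Hence $G$ has these lifts too, and so has conjoints.

The assignment $\sigma\mapsto(Y\sigma,\phi\sigma,\gamma_\sigma)$ is a lax functor $i:\bV\to G^\otimes$ with $ri=\phi$. It is fully faithful, since both parts of Proposition \ref{prop:spans} give
\begin{align*}
\Map(i\sigma,i\sigma')&=\Map(Y\sigma,Y\sigma')\times_{\Map(Y\sigma,N\phi\sigma')}\Map(\phi\sigma,\phi\sigma')\\
&\simeq\Map(Y\sigma,Y\sigma')\simeq\Map(\sigma,\sigma').
\end{align*}
The universal property of $W$ provides a double functor $s:W\to G$ with $s\phi\simeq i$, and shows that $rs\simeq\id_W$. Thus $s\phi$ and $rs$ are fully faithful. By two-out-of-six on mapping spaces, so is $\phi$.

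Finally, the objects and horizontal arrows listed in the statement span a full sub-double category of $W$. It has conjoints and contains $\bV$. By universality its inclusion has a section, so it is all of $W$.
\end{proof}

\subsection{Marked lax modules}

\begin{defin}
A \emph{lax $\bV$-module} is a lax functor $\bV\to\Sq(\Cat^\op,\CAT)^\otimes$.
\end{defin}

Write $\bV^c=\Sq(A,\bB)$ for a surjective frame; by Theorem \ref{thm:embedding} we have $A=\bV_0$. By Observation \ref{obs:squares}, a lax $\bV$-module is a map of frames $(A,\bB)\to(\Cat^\op,\CAT)$. Since $\Cat$ is the underlying category of $\CAT$, this is just a $2$-functor $\bB\to\CAT$, that is, a $\bV^c$-module. The \emph{marked lax $\bV$-modules} form the full subcategory of $\MMod_{\bV^c,\emptyset}$ on those $(X,M)$ for which every $\iHom(m_x,m_y)$ lies in $\bV_1\subseteq\bV^c_1$.

\begin{theorem}\label{thm:virtual}
For every virtual double category $\bV$, the functor $C\mapsto(X,\cP_\emptyset(\phi_!C))$ is an equivalence from $\vCat(\bV)$ to the category of marked lax $\bV$-modules. It is natural with respect to lax functors.
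\end{theorem}
\begin{proof}
The functor $\phi_!:\vCat(\bV)\to\vCat(\bV^c)$ is a map of Cartesian fibrations over $\cS$. On fibers it is postcomposition with $\phi$, which is fully faithful by Theorem \ref{thm:embedding}. So $\phi_!$ is fully faithful. By the Segal condition, a $\bV^c$-category factors through $\bV$ if and only if its hom objects lie in $\bV_1$. The equivalence now follows from Theorem \ref{thm:main} and Lemma \ref{lem:chi}. Naturality follows from that of the unit $\phi$ and from Theorem \ref{thm:natural}.
\end{proof}

\subsection{Why the modules are lax}

A module over a double category $V$ which respects horizontal composition is a double functor from $V$ to a double category of squares. Without conjoints in $V$, such functors need not reflect the existence of squares or of enriched functors. Below, $\{\emptyset\}$-cocomplete means that the categories $V(a,b)$ have initial objects preserved by $\otimes$ in each variable.

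\begin{prop}\label{prop:pinwheel}
There are a finite $\{\emptyset\}$-cocomplete double category $V$ and $V$-categories $C,D$ with $\Map(C,D)=\emptyset$, such that for every double functor $\psi:V\to W$ to a double category with conjoints:
\begin{enumerate}
\item $\psi$ is not fully faithful;
\item if $W$ is $\{\emptyset\}$-cocomplete and $\psi$ preserves initial horizontal arrows, then there is an enriched functor $\psi_!C\to\psi_!D$.
\end{enumerate}
\end{prop}
\begin{proof}
The objects of $V$ are the points of $\{0,1,2,3\}^2$, with the first coordinate increasing to the right and the second downwards. The vertical arrows are the downward segments. The horizontal arrows are the rightward segments, together with one further arrow $0_{a,b}$ for each pair of objects; these are absorbing for composition. There is at most one square with a given boundary. There is one whenever the top arrow is some $0_{a,b}$. The other squares are the degenerate rectangles and the five tiles
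\[[0,2]{\times}[0,1],\quad[0,1]{\times}[1,3],\quad[1,2]{\times}[1,2],\quad[2,3]{\times}[0,2],\quad[1,3]{\times}[2,3].\]
No two tiles have a full side in common, so these squares are closed under both compositions. The arrows $0_{a,b}$ are initial.

Let $v$ and $w$ be the top and bottom edges of $[0,3]^2$. There is no square $v\to w$ in $V$. In $W$, however, the tiles become $2$-morphisms \eqref{eq:square}, each replacing a path ``up, then right'' by ``right, then up''. Applied in the order listed, they carry the path along the left and top edges of $[0,3]^2$ to the path along the bottom and right edges. Their composite is a square $\psi v\to\psi w$, proving (1).

For a $2$-category $\bQ$, let $\bQ_\bot$ be obtained by freely adjoining initial objects to its hom categories. This is change of enrichment along a monoidal left adjoint \cite[\S 4.8.1]{HA}, so a $2$-functor from $\bQ$ to a $\{\emptyset\}$-cocomplete $2$-category extends uniquely to one from $\bQ_\bot$ preserving initial arrows. The hom categories of $[1]_\bot$ are posets, and there is an evident $[1]_\bot$-category with two objects, whose hom objects are the two identities, the generating arrow and an initial arrow. Its image under the functor classifying a horizontal arrow $u$ will be denoted $[u]$.

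Put $C=[v]$ and $D=[w]$. An enriched functor $C\to D$ is determined on objects by the vertical arrows it requires. It would then need a square $v\to w$, so there is none. In the situation of (2) we have $\psi_!C\simeq[\psi v]$ and $\psi_!D\simeq[\psi w]$. Let $\bQ$ be the $2$-category freely generated by one square \eqref{eq:square}. The square $\psi v\to\psi w$ determines a double functor $\Sq([1]\sqcup[1],\bQ_\bot)\to W$. In its source there is at most one square with a given boundary, so the generating square defines an enriched functor from $[\text{top}]$ to $[\text{bottom}]$, with no coherence to check. Its image in $W$ is a functor $[\psi v]\to[\psi w]$.
\end{proof}

\end{document}
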